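\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TRF}{T^{\Omega}_{\operatorname{RF}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title[Rubio de Francia square functions]{A Cotlar inequality and sparse bounds\\ for Rubio de Francia square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T^{\Omega}_{\operatorname{RF}}$ be the square function of the Fourier projections onto an arbitrary collection $\Omega$ of disjoint intervals. Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal proved that $T^{\Omega}_{\operatorname{RF}}$ is pointwise dominated by a sparse sum of $L^2$-averages, and deduced sharp weighted weak-type bounds. This article gives a short, self-contained proof of their theorem. The time-frequency analysis is replaced by an inequality of Cotlar type, obtained by splitting each multiplier into two pieces and integrating by parts once. Only Plancherel's theorem and the basic properties of the Hardy--Littlewood maximal function are used. The argument covers general adapted multipliers and the smooth intrinsic square function, and requires a single derivative of the symbols.
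\end{abstract}

\maketitle

\section{Introduction and main results}

Rubio de Francia \cite{RdF} discovered that one half of the Littlewood--Paley inequality survives, in $L^p(\R)$ with $2\le p<\infty$, when the lacunary intervals are replaced by arbitrary disjoint ones. Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal \cite{DFPR} strengthened this to a pointwise bound by a sparse operator. Both proofs begin by cutting every frequency interval into infinitely many Whitney pieces. The purpose of this article is to show that the sharp frequency cutoffs can be treated directly, and that doing so is much easier.

Write $m(D)$ for the Fourier multiplier with symbol $m$. Endpoints play no role, so frequency intervals are taken to be open. For such an interval $\omega$, let $\mathbb M_\omega$ consist of the functions $m$ which vanish off $\omega$, are $\mathcal C^1$ on $\omega$, and satisfy
\[
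|m(\xi)|\le 1,\qquad |m'(\xi)|\le \frac1{\dist(\xi,\partial\omega)},\qquad \xi\in\omega .
\]
Throughout, $\Omega$ is a collection of pairwise disjoint intervals. Given $m_\omega\in\mathbb M_\omega$ for each $\omega\in\Omega$, set
\[
T^\Omega f\coloneqq\Big(\sum_{\omega\in\Omega}|T_\omega f|^2\Big)^{\frac12},\qquad T_\omega\coloneqq m_\omega(D).
\]
When $m_\omega=\ind_\omega$, we write $H_\omega$ for $T_\omega$, and $T^\Omega$ is the \emph{Rubio de Francia square function} $\TRF$. The remaining notation is standard and is collected in \S\ref{ss:not}.

\begin{theorem}\label{t:main}
The following hold, with implicit constants independent of $\Omega$.
\begin{itemize}\setlength\itemsep{.4em}
\item[(i)] For each compactly supported $f\in L^2(\R)$ there is a $\frac16$-sparse collection $\mathcal S$ such that, almost everywhere,
\[
\TRF f\lesssim\sum_{Q\in\mathcal S}\langle f\rangle_{2,Q}\ind_Q .
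\]
\item[(ii)] For $2\le p<\infty$ and $w\in A_{p/2}$,
\[
\big\|\TRF\big\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim_p[w]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{\frac1{p'}} .
\]
\item[(iii)] Both bounds are optimal for $\Omega=\{(k,k+1):k\in\Z\}$. The $L^2$-averages in \emph{(i)} cannot be replaced by $L^q$-averages with $q<2$. For each $p\geq 2$, the two sides of \emph{(ii)} are comparable along a family of weights for which both characteristics tend to infinity.
\end{itemize}
\end{theorem}

This is the main theorem of \cite{DFPR}, except that the bound given there for $p=2$ carries an extra factor $\log^{1/2}(\e+[w]_{A_\infty})$. That factor was removed by Gon\c calves and Lorist \cite[Corollary C]{GL}, who take the sparse bound as their starting point. Thus the statement is known, and the contribution of this article is the proof, above all that of (i).

\subsection{Pointwise sparse domination of $T^\Omega$ and $G^\Omega$}

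Part (i) is a special case of the next theorem. A collection of intervals is called \emph{nested} if, whenever two of its members meet, one contains the other.

\begin{theorem}\label{t:rough}
For each compactly supported $f\in L^2(\R)$ there is a nested $\frac12$-sparse collection $\QQ$ such that, almost everywhere and with an absolute constant,
\[
T^\Omega f\lesssim \mathcal A_{\QQ}f\coloneqq\sum_{Q\in\QQ}\langle f\rangle_{2,3Q}\ind_Q .
\]
\end{theorem}

The idea is as follows. A standard stopping time reduces matters to estimating $T^\Omega g(0)$ when $g$ vanishes on $(-1,1)$. For $\omega=(a,b)$, write
\begin{equation}\label{e:split}
m_\omega=\theta_\omega m_\omega+(1-\theta_\omega)m_\omega,\qquad
\theta_\omega(\xi)\coloneqq\frac{\e^{-|\xi-a|}+\e^{-|\xi-b|}}{1+\e^{-(b-a)}} .
\end{equation}
Since $\e^{-|\xi|}$ is the Fourier transform of the Poisson kernel, the first piece contributes at most twice a Poisson average of $|T_\omega g|$ itself. Such averages are harmless, because the stopping time may look at the square function as well as at its input. The second piece vanishes at $a$ and $b$, so it can be integrated by parts, and the resulting terms are summed by Plancherel's theorem.

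The same tools give the quadratic sparse bound for the smooth square function. For bounded $\omega$, let $\Phi_\omega$ be the class of $\phi\in\mathcal C^1(\R)$ vanishing off $\omega$ with $|\phi|\le1$ and $|\phi'|\le|\omega|^{-1}$. For a disjoint collection $\Omega$ of bounded intervals, define
\[
G^\Omega f\coloneqq\Big(\sum_{\omega\in\Omega}(G_\omega f)^2\Big)^{\frac12},\qquad
G_\omega f(x)\coloneqq\sup_{\phi\in\Phi_\omega}|\phi(D)f(x)| .
\]

\begin{theorem}\label{t:smooth}
For each compactly supported $f\in L^2(\R)$ there is a nested $\frac12$-sparse collection $\QQ$ such that, almost everywhere and with an absolute constant,
\[
G^\Omega f\lesssim\Big(\sum_{Q\in\QQ}\langle f\rangle_{2,3Q}^2\ind_Q\Big)^{\frac12}.
\]
\end{theorem}

If $\QQ$ is $\frac12$-sparse, then $\mathcal S=\{3Q:Q\in\QQ\}$ is $\frac16$-sparse. Hence Theorems \ref{t:rough} and \ref{t:smooth} contain \cite[Theorems C and B]{DFPR} respectively, where a large number of derivatives is assumed. In particular, Theorem \ref{t:rough} implies Theorem \ref{t:main}(i). Together with the next proposition, it also implies Theorem \ref{t:main}(ii).

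\begin{proposition}\label{p:weak}
Let $\QQ$ be nested and $\frac12$-sparse, $2\le p<\infty$ and $w\in A_{p/2}$. Then
\[
\|\mathcal A_\QQ f\|_{L^{p,\infty}(w)}\lesssim_p[w]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{\frac1{p'}}\|f\|_{L^p(w)} .
\]
\end{proposition}

In its dyadic form, this is due to Hyt\"onen and Li \cite[Theorem 1.2]{HL} for $p>2$, and to Gon\c calves and Lorist \cite[Theorem B]{GL} for $p=2$. A short proof covering both cases is included in \S\ref{ss:weak}.

\subsection{On the sharpness of Theorem \ref{t:main}}\label{ss:sharp}

Part (iii) follows from two explicit examples, both of a classical kind. Let $\Omega=\{(k,k+1):k\in\Z\}$.

First take $f=N\ind_{[0,1/N]}$ for an integer $N\ge4$, and let $x\in[\frac12,1]$. For $0\le k<N$, the phase in
\[
\e^{-ikx}H_{(k,k+1)}f(x)=\frac N{2\pi}\int_0^{1/N}\!\!\int_0^1\e^{i(tx-(k+t)y)}\dd t\dd y
\]
lies in $[-1,1]$. Taking real parts gives $\TRF f(x)\gtrsim N^{1/2}$. On the other hand, an interval $Q\ni x$ which meets $\supp f$ has $|Q|\ge\frac14$ and $\langle f\rangle_{q,Q}\le N^{1-1/q}|Q|^{-1/q}$. An $\eta$-sparse collection $\mathcal S$ has at most $4/\eta$ members $Q\ni x$ with $2^j\le|Q|<2^{j+1}$. Therefore
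\[
\sum_{Q\in\mathcal S}\langle f\rangle_{q,Q}\ind_Q(x)\lesssim_{q,\eta}N^{1-\frac1q},
\]
which is $o(N^{1/2})$ when $0<q<2$. This proves the first claim.

Next, for $0<\delta<1$ take $w(x)=|x|^{\delta-1}$, so that $[w]_{A_1}\lesssim\delta^{-1}$. Let $f=\ind_{[0,L]}$ with $L=\e^{1/\delta}$. The convolution kernel of $H_{(0,1)}$ has imaginary part $(1-\cos z)/(2\pi z)$, whence
\[
\TRF f(x)\ge\frac1{2\pi}\int_1^L\frac{1-\cos z}{z}\dd z\gtrsim\log L=\delta^{-1},\qquad -1<x<0 .
\]
Since $w((-1,0))=\delta^{-1}$ and $\|f\|_{L^p(w)}^p=\e\,\delta^{-1}$, this and part (ii) give
\[
\delta^{-1}\lesssim\big\|\TRF\big\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim_p[w]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{\frac1{p'}} .
\]
Both characteristics are at most $[w]_{A_1}\lesssim\delta^{-1}$. So each of them, as well as the operator norm, is comparable to $\delta^{-1}$. This proves the second claim.

\subsection{Past literature and comparison of the proofs}

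The argument of \cite{RdF} passes from $\TRF$ to a smooth square function by means of classical Littlewood--Paley theory, and then estimates a sharp maximal function; see also the survey \cite{LaceyS}. The first sparse bound for $\TRF$, in bilinear form, was obtained by Garg, Roncal and Shrivastava \cite{GRS} through vector-valued tree and size estimates.

The pointwise bound of \cite{DFPR} starts from a wave packet expansion of each $T_\omega$ over Whitney intervals in shifted dyadic grids. A stopping time is run on the resulting model operators, several kinds of tails are estimated, and a theorem of Conde-Alonso and Rey \cite{CR} converts tailed averages into ordinary ones. The weighted bounds then come from an exponential good-$\lambda$ inequality combined with earlier estimates for sparse operators, and their sharpness from \cite{LPR}. The related sparse bounds in \cite{BCD} also go through time-frequency models, while the recent articles \cite{F,GL} quote the pointwise bound without reproving it. We know of no earlier proof that avoids wave packets. None of the steps just listed is needed below. Neither is Rubio de Francia's inequality, which follows from Theorem \ref{t:main}(ii) by interpolation. For counterexamples to the strong-type version of (ii) at $p=2$, see the preprints \cite{Krol,SS}.

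Several of our ingredients are borrowed. The stopping time of Lemma \ref{l:stop} is that of Lacey \cite{LaceyA2} and Lerner \cite{Lerner}; see also \cite{LO}. Controlling a truncation of an operator by averages of the operator itself goes back to Cotlar \cite{Cotlar}. The closest precedent for \eqref{e:split} is in \cite[Section 4]{DFPR}, where, following Lacey and Thiele \cite{LT}, the large scales of a wave packet sum are recovered by a frequency cutoff near $\partial\omega$. Lemma \ref{l:parts} is a form of the local orthogonality underlying \cite{RdF}. The proof of Proposition \ref{p:weak} sorts intervals by the size of their averages and estimates counting functions, in the manner of \cite{DLR,HL,GL}. What appears to be new is Proposition \ref{p:cotlar}: the cutoff can be applied to the multiplier itself, and everything that remains is then handled by one integration by parts.

\subsection{Notation and generalities}\label{ss:not}

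Constants implied by $\lesssim$ are absolute unless a dependence is indicated. The Fourier transform is $\widehat f(\xi)=\int f(x)\e^{-ix\xi}\dd x$. By Plancherel's theorem, $\|T^\Omega f\|_2\le\|f\|_2$.

For a bounded interval $Q$, let $cQ$ be the concentric interval of length $c|Q|$, and let $\langle f\rangle_{q,Q}\coloneqq|Q|^{-1/q}\|f\ind_Q\|_q$. A collection of intervals is \emph{$\eta$-sparse} if its members $Q$ contain pairwise disjoint measurable sets $E_Q$ with $|E_Q|\ge\eta|Q|$.

\subsubsection*{Maximal function and Poisson kernel}
The uncentered Hardy--Littlewood maximal function of $F\geq0$ satisfies $F\le\M F$ almost everywhere. The set $\{\M F>\lambda\}$ is open and has measure at most $2\|F\|_1/\lambda$. The Poisson kernel
\[
P_r(y)\coloneqq\frac{r}{\pi(r^2+y^2)},\qquad\widehat{P_r}(\xi)=\e^{-r|\xi|},
\]
has integral one and obeys the familiar bound
\begin{equation}\label{e:PM}
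P_r*F(x)\lesssim\M F(z),\qquad|x-z|\le2r .
\end{equation}

\subsubsection*{Weight characteristics}
With suprema over all bounded intervals, and $1\le q<\infty$,
\[
[w]_{A_q}\coloneqq\sup_I\,\langle w\rangle_{1,I}\langle w^{-1}\rangle_{\frac1{q-1},I},\qquad
[w]_{A_\infty}\coloneqq\sup_I\frac1{w(I)}\int_I\M(w\ind_I).
\]
For $q=1$ the average of $w^{-1}$ is its essential supremum. Both quantities are at most $[w]_{A_1}$. H\"older's inequality gives
\begin{equation}\label{e:Ap}
\langle u\rangle_{2,I}^p\,w(I)\le[w]_{A_{p/2}}\int_I|u|^pw,\qquad2\le p<\infty .
\end{equation}
Weighted norms of $T^\Omega$ are computed on the dense class of bounded, compactly supported functions.

\subsection*{Structure of the paper}
Section \ref{s:sparse} contains the stopping time and the proof of Proposition \ref{p:weak}. Section \ref{s:rough} proves the Cotlar inequality and Theorem \ref{t:rough}, which completes the proof of Theorem \ref{t:main}. Theorem \ref{t:smooth} is proved in Section \ref{s:smooth} and is not used elsewhere.

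\section{Nested sparse collections}\label{s:sparse}

\subsection{The stopping time}
The construction uses nothing about the operator beyond its $L^2$ bound.

\begin{lemma}\label{l:stop}
Let $V:L^2(\R)\to L^2(\R)$ be any map with $\|Vu\|_2\le\|u\|_2$, and let $f\in L^2(\R)$ have compact support. For an interval $Q$, put
\[
f_Q\coloneqq f\ind_{3Q},\qquad F_Q\coloneqq|f_Q|^2+|Vf_Q|^2 .
\]
There is a nested $\frac12$-sparse collection $\QQ$ with the following property. For almost every $x$, the members of $\QQ$ containing $x$ form a finite chain $Q_0\supset\dots\supset Q_n$ with $f_{Q_0}=f$, $|Q_{j+1}|\le\frac12|Q_j|$, and
\begin{equation}\label{e:chain}
P_{|Q_{j+1}|}*F_{Q_j}(x)\lesssim\langle f\rangle_{2,3Q_j}^2\quad(0\le j<n),\qquad
F_{Q_n}(x)\lesssim\langle f\rangle_{2,3Q_n}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a half-open interval. As $\|F_Q\|_1\le6|Q|\langle f\rangle_{2,3Q}^2$, the open set
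\[
U_Q\coloneqq\big\{\M F_Q>24\langle f\rangle_{2,3Q}^2\big\}
\]
has measure at most $\frac12|Q|$. Among the half-open intervals obtained from $Q$ by repeated bisection, call the maximal ones contained in $U_Q$ the \emph{successors} of $Q$. They partition $Q\cap U_Q$. If $R$ is a successor, its dyadic parent contains a point outside $U_Q$, so \eqref{e:PM} gives $P_{|R|}*F_Q\lesssim\langle f\rangle_{2,3Q}^2$ on $R$. On $E_Q\coloneqq Q\setminus U_Q$, we have $F_Q\le\M F_Q\le24\langle f\rangle_{2,3Q}^2$ almost everywhere.

Choose $L$ with $\supp f\subset(-L,L)$. The intervals
\[
[-L,L),\qquad[3^kL,3^{k+1}L),\qquad[-3^{k+1}L,-3^kL),\qquad k\ge0,
\]
partition $\R$, and the triple of each contains $\supp f$. Let $\QQ$ consist of these intervals, their successors, the successors of those, and so on. This collection is nested, and the sets $E_Q$ show that it is $\frac12$-sparse. The $n$-th generation fills at most a fraction $2^{-n}$ of each initial interval. Hence almost every $x$ lies in only finitely many members $Q_0\supset\dots\supset Q_n$. Then $x\in E_{Q_n}$, and \eqref{e:chain} follows from the previous paragraph.
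\end{proof}

\subsection{Proof of Proposition \ref{p:weak}}\label{ss:weak}
In this proof, constants may depend on $p$. By monotone convergence we may assume that $\QQ$ is finite. Put $N\coloneqq[w]_{A_{p/2}}\|f\|_{L^p(w)}^p$ and $\Lambda\coloneqq[w]_{A_\infty}$, and fix an integer $s>p$. For $t\in\{2^k:k\in\Z\}$ let
\[
\QQ_t\coloneqq\{Q\in\QQ:t<\langle f\rangle_{2,3Q}\le2t\},\qquad b_t\coloneqq\sum_{Q\in\QQ_t}\ind_Q,
\]
so that $\mathcal A_\QQ f\le2\sum_ttb_t$. We claim that
\begin{equation}\label{e:count}
\int b_t\,w\lesssim t^{-p}N,\qquad\int b_t^s\,w\lesssim\Lambda^{s-1}t^{-p}N .
\end{equation}
Granting this, let $\lambda>0$ and $\tau\coloneqq\lambda/\Lambda$. Chebyshev's inequality and the summation of two geometric series give the desired bound
\[
\begin{split}
w(\{\mathcal A_\QQ f>4\lambda\})
&\le\frac1\lambda\sum_{t>\tau}t\|b_t\|_{L^1(w)}+\frac1{\lambda^s}\Big(\sum_{t\le\tau}t\|b_t\|_{L^s(w)}\Big)^s\\
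&\lesssim\frac{\tau^{1-p}N}{\lambda}+\frac{\tau^{s-p}\Lambda^{s-1}N}{\lambda^s}=\frac{2\Lambda^{p-1}N}{\lambda^p}.
\end{split}
\]

We turn to the first estimate in \eqref{e:count}. For $Q\in\QQ_t$, let $B_Q$ be the set of points of $3Q$ which lie in at most $144$ of the intervals $3R$ with $R\in\QQ_t$ and $|R|\le|Q|$. No point lies in more than $144$ of the sets $B_Q$, as one sees by considering a longest $Q$ for which it lies in $B_Q$. If $|R|\le|Q|$ and $3R$ meets $3Q$, then $R\subset9Q$. By sparseness, the total length of such $R$ is at most $18|Q|$. Thus
\[
\int_{3Q\setminus B_Q}|f|^2\le\frac1{144}\sum_{R\in\QQ_t,\,R\subset9Q}\int_{3R}|f|^2\le\frac{4t^2\cdot18\,|3Q|}{144}=\frac{t^2}2|3Q|,
\]
and so $\langle f\ind_{B_Q}\rangle_{2,3Q}^2\ge t^2/2$. By \eqref{e:Ap}, $t^pw(Q)\lesssim[w]_{A_{p/2}}\int_{B_Q}|f|^pw$. Summing over $Q\in\QQ_t$ proves the first estimate.

For the second, note that for each $Q\in\QQ$,
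\[
\sum_{R\in\QQ,\,R\subseteq Q}w(R)\le2\sum_{R\in\QQ,\,R\subseteq Q}\int_{E_R}\M(w\ind_Q)\le2\Lambda w(Q).
\]
Expand $b_t^s$, use that $\QQ_t$ is nested, and apply this bound $s-1$ times:
\[
\int b_t^s\,w\le s!\sum_{\substack{Q_1,\dots,Q_s\in\QQ_t\\Q_1\supseteq\dots\supseteq Q_s}}w(Q_s)\le s!\,(2\Lambda)^{s-1}\int b_t\,w .
\]
This proves \eqref{e:count}, and with it the proposition.\qed

\section{Proof of Theorem \ref{t:rough}}\label{s:rough}

\subsection{A Cotlar inequality}
We begin with symbols that vanish at the endpoints of their intervals.

\begin{lemma}\label{l:parts}
Let the intervals of $\Omega$ be bounded. For $\omega\in\Omega$, let $n_\omega$ be a Lipschitz function on $\R$ which vanishes off $\omega$ and satisfies $\|n_\omega'\|_2^2\le A$. If $g\in L^2(\R)$ has compact support and vanishes near $x$, then
\[
\sum_{\omega\in\Omega}|n_\omega(D)g(x)|^2\le\frac A{2\pi}\int\frac{|g(y)|^2}{|x-y|^2}\dd y .
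\]
\end{lemma}

\begin{proof}
Translate so that $x=0$, and put $h(y)\coloneqq g(y)/y$. Then $\widehat h$ is smooth and $\widehat g=i(\widehat h)'$. Integration by parts and the Cauchy--Schwarz inequality give
\[
|n_\omega(D)g(0)|^2=\Big|\frac1{2\pi}\int_\omega n_\omega'\,\widehat h\,\Big|^2\le\frac A{4\pi^2}\int_\omega|\widehat h|^2 .
\]
Sum over the disjoint intervals $\omega$ and apply Plancherel's theorem.
\end{proof}

\begin{proposition}\label{p:cotlar}
Let $f\in L^2(\R)$ have compact support and let $I$ be a bounded interval. Then, for almost every $x\in I$,
\begin{equation}\label{e:cotlar}
T^\Omega(f\ind_{\R\setminus3I})(x)^2\lesssim P_{|I|}*\big(|f|^2+(T^\Omega f)^2\big)(x).
\end{equation}
\end{proposition}

\begin{proof}
Put $g\coloneqq f\ind_{\R\setminus3I}$. Assume first that every $\omega\in\Omega$ is bounded. Then each $T_\omega g$ is continuous, and we prove \eqref{e:cotlar} for every $x\in I$. The class of operators $T^\Omega$ is invariant under translations and dilations, so we may take $x=0$ and $|I|=1$. In particular $(-1,1)\subset3I\subset[-2,2]$.

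Fix $\omega=(a,b)$, let $\theta_\omega$ be as in \eqref{e:split}, and set $n_\omega\coloneqq(1-\theta_\omega)m_\omega$. Then
\begin{equation}\label{e:ident}
T_\omega g=k_\omega*T_\omega g+n_\omega(D)g,\qquad
k_\omega(y)\coloneqq\frac{\e^{iay}+\e^{iby}}{1+\e^{-(b-a)}}P_1(y),
\end{equation}
because $\widehat{k_\omega}=\theta_\omega$. As $|k_\omega|\le2P_1$, the Cauchy--Schwarz inequality gives
\[
|k_\omega*T_\omega g(0)|^2\le4\int|T_\omega g|^2P_1 .
\]
For $\xi\in\omega$, write $d=\dist(\xi,\partial\omega)$. On $[a,b]$ the function $\theta_\omega$ is positive and convex, equals $1$ at both endpoints, and satisfies $|\theta_\omega'(\xi)|\le\e^{-d}$. Hence $0\le1-\theta_\omega(\xi)\le\min\{1,d\}$, and
\[
|n_\omega(\xi)|\le d,\qquad|n_\omega'(\xi)|\le\e^{-d}+\frac{\min\{1,d\}}d\le2\min\Big\{1,\frac1d\Big\}.
\]
So $n_\omega$ is Lipschitz on $\R$ and $\|n_\omega'\|_2^2\le16$, whatever the length of $\omega$. Now square \eqref{e:ident} at the origin, sum over $\omega$, and apply Lemma \ref{l:parts}:
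\[
T^\Omega g(0)^2\lesssim\int(T^\Omega g)^2P_1+\int_{|y|\ge1}\frac{|f(y)|^2}{y^2}\dd y\lesssim\int\big((T^\Omega g)^2+|f|^2\big)P_1 .
\]
This gives \eqref{e:cotlar}, because $T^\Omega g\le T^\Omega f+T^\Omega(f\ind_{3I})$ and
\[
\int\big(T^\Omega(f\ind_{3I})\big)^2P_1\le\int_{3I}|f|^2\lesssim\int|f|^2P_1 .
\]

If $\Omega$ contains unbounded intervals, apply the above to the square function $T_N$ with symbols $m_\omega\ind_{(-N,N)}\in\mathbb M_{\omega\cap(-N,N)}$. By Plancherel's theorem, $T_Nu\to T^\Omega u$ in $L^2$ for every $u\in L^2$. Thus the right side of \eqref{e:cotlar} converges everywhere as $N\to\infty$, and the left side converges almost everywhere along a subsequence.
\end{proof}

\subsection{Rough square functions: conclusion of the proof}
Apply Lemma \ref{l:stop} with $V=T^\Omega$, and let $Q_0\supset\dots\supset Q_n$ be the chain of a point $x$. Since $3Q_{j+1}\subset3Q_j$,
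\begin{equation}\label{e:tele}
f=f_{Q_0}=\sum_{j=0}^{n-1}f_{Q_j}\ind_{\R\setminus3Q_{j+1}}+f_{Q_n}.
\end{equation}
Use the sublinearity of $T^\Omega$, then Proposition \ref{p:cotlar} for the function $f_{Q_j}$ and the interval $Q_{j+1}$, and finally \eqref{e:chain}. As $\QQ$ is countable, we obtain for almost every $x$
\[
T^\Omega f(x)\lesssim\sum_{j=0}^{n-1}\big(P_{|Q_{j+1}|}*F_{Q_j}(x)\big)^{\frac12}+F_{Q_n}(x)^{\frac12}\lesssim\sum_{j=0}^n\langle f\rangle_{2,3Q_j}=\mathcal A_\QQ f(x).
\]
This proves Theorem \ref{t:rough}, and completes the proof of Theorem \ref{t:main}.\qed

\section{Proof of Theorem \ref{t:smooth}}\label{s:smooth}

Each $G_\omega$ lives at the single spatial scale $\rho_\omega\coloneqq|\omega|^{-1}$. It can therefore be assigned to one link of the stopping chain, and this is why the sparse sum becomes quadratic.

\subsection{Large and small scales}
Let $\phi\in\Phi_\omega$, and write $\phi=\widehat\kappa$ and $\rho=\rho_\omega$. By Plancherel's theorem,
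\[
\int\frac{|\kappa|^2}{P_\rho}=\frac12\big(\rho\|\phi\|_2^2+\rho^{-1}\|\phi'\|_2^2\big)\le1 .
\]
As $\phi(D)u=\kappa*H_\omega u$, the Cauchy--Schwarz inequality yields $(G_\omega u)^2\le P_{\rho_\omega}*|H_\omega u|^2$ for $u\in L^2$. Consequently
\begin{equation}\label{e:V}
G^\Omega u\le Vu\coloneqq\Big(\sum_{\omega\in\Omega}P_{\rho_\omega}*|H_\omega u|^2\Big)^{\frac12},\qquad\|Vu\|_2\le\|u\|_2 .
\end{equation}
For $0<r\le\rho$ we have $P_\rho\le2P_{r+\rho}=2P_r*P_\rho$, and so
\begin{equation}\label{e:large}
\sum_{\rho_\omega\ge r}(G_\omega u)^2\le2P_r*(Vu)^2 .
\end{equation}
At small scales, apply Lemma \ref{l:parts} to an arbitrary choice of $n_\omega\in\Phi_\omega$, for which $\|n_\omega'\|_2^2\le\rho_\omega$, and take the supremum over all choices. For compactly supported $g\in L^2$ vanishing near $x$, this gives
\begin{equation}\label{e:small}
\sum_{\rho_\omega<r}G_\omega g(x)^2\le r\int\frac{|g(y)|^2}{|x-y|^2}\dd y .
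\end{equation}

\subsection{Smooth square functions: conclusion of the proof}
Apply Lemma \ref{l:stop} with $V$ as in \eqref{e:V}, and let $Q_0\supset\dots\supset Q_n$ be the chain of a point $x$ at which \eqref{e:chain} holds. Put $r_0\coloneqq\infty$, $r_j\coloneqq|Q_j|$ for $1\le j\le n$, and $r_{n+1}\coloneqq0$. For $0\le j\le n$ define
\[
a_j\coloneqq\langle f\rangle_{2,3Q_j},\qquad\Omega_j\coloneqq\{\omega\in\Omega:r_{j+1}\le\rho_\omega<r_j\}.
\]
The collections $\Omega_j$ partition $\Omega$. Combining \eqref{e:chain} with \eqref{e:large} if $j<n$, and with \eqref{e:V} if $j=n$, we get
\[
G^{\Omega_j}f_{Q_j}(x)^2\lesssim a_j^2 .
\]
The difference $f-f_{Q_j}$ vanishes if $j=0$. For $j\ge1$ it is the restriction of $f$ to the union of the sets $3Q_i\setminus3Q_{i+1}$ with $i<j$, and $|x-y|\ge r_{i+1}$ for $y$ in the $i$-th of these. By \eqref{e:small} and \eqref{e:chain},
\[
\begin{split}
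G^{\Omega_j}(f-f_{Q_j})(x)^2&\le r_j\sum_{i<j}\int_{3Q_i\setminus3Q_{i+1}}\frac{|f(y)|^2}{|x-y|^2}\dd y\\
&\lesssim\sum_{i<j}\frac{r_j}{r_{i+1}}\,P_{r_{i+1}}*F_{Q_i}(x)\lesssim\sum_{i<j}2^{i-j}a_i^2 .
\end{split}
\]
Therefore
\[
G^\Omega f(x)^2=\sum_{j=0}^nG^{\Omega_j}f(x)^2\lesssim\sum_{j=0}^n\sum_{i=0}^j2^{i-j}a_i^2\le2\sum_{Q\in\QQ}\langle f\rangle_{2,3Q}^2\ind_Q(x),
\]
which proves Theorem \ref{t:smooth}.\qed

\begin{thebibliography}{99}

\bibitem{BCD} O. Bakas, V. Ciccone, F. Di Plinio, M. Fraccaroli, I. Parissis and M. Vitturi, \emph{Singular multipliers on multiscale Zygmund sets}, arXiv:2406.17521.

\bibitem{CR} J. M. Conde-Alonso and G. Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, Math. Ann. \textbf{365} (2016), 1111--1135.

\bibitem{Cotlar} M. Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

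\bibitem{DFPR} F. Di Plinio, M. Fl\'orez-Amatriain, I. Parissis and L. Roncal, \emph{Pointwise localization and sharp weighted bounds for Rubio de Francia square functions}, arXiv:2308.01442.

\bibitem{DLR} C. Domingo-Salazar, M. T. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{F} M. Fl\'orez-Amatriain, \emph{Fefferman--Stein type inequalities for Rubio de Francia square functions}, arXiv:2612.01810.

\bibitem{GRS} R. Garg, L. Roncal and S. Shrivastava, \emph{Quantitative weighted estimates for Rubio de Francia's Littlewood--Paley square function}, J. Geom. Anal. \textbf{31} (2021), 748--771.

\bibitem{GL} F. Gon\c calves and E. Lorist, \emph{Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces}, arXiv:2609.20531.

\bibitem{HL} T. P. Hyt\"onen and K. Li, \emph{Weak and strong $A_p$--$A_\infty$ estimates for square functions and related operators}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2497--2507.

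\bibitem{Krol} S. Kr\'ol, \emph{A counterexample to the weighted endpoint estimate for the Rubio de Francia square function}, arXiv:2612.02871.

\bibitem{LaceyS} M. T. Lacey, \emph{Issues related to Rubio de Francia's Littlewood--Paley inequality}, NYJM Monographs, vol. 2, 2007.

\bibitem{LaceyA2} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{LT} M. T. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem{Lerner} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{LO} A. K. Lerner and S. Ombrosi, \emph{Some remarks on the pointwise sparse domination}, J. Geom. Anal. \textbf{30} (2020), 1011--1027.

\bibitem{LPR} T. Luque, C. P\'erez and E. Rela, \emph{Optimal exponents in weighted estimates without examples}, Math. Res. Lett. \textbf{22} (2015), 183--201.

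\bibitem{RdF} J. L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 2, 1--14.

\bibitem{SS} V. Shakhmurov and R. Shahmurov, \emph{A counterexample to Rubio de Francia's weighted Littlewood--Paley conjecture}, arXiv:2611.36754.

\end{thebibliography}

\end{document}
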